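\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Cost}{{\normalfont\texttt{Cost}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Unweighted Layered Graph Traversal:\\ Passing a Crown Costs $\Theta(\log w\log\log w)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unweighted layered graph traversal, an agent must cross a graph that is disclosed one layer at a time, with at most $w$ nodes per layer. Bai, Coester and Cosson placed the randomized competitive ratio of this problem between $\Omega(\log w)$ and $\Ocal(\log^2 w)$. We show that neither bound is tight, and that the ratio is $\Theta(\log w\log\log w)$. Our algorithm lazily tracks a worst-case forecast of where the target lies. The matching lower bound overlaps many copies of a deletion game played on $\Theta(\log\log w)$ distance scales.
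\end{abstract}

\section{Introduction}

Layered graph traversal was proposed by Papadimitriou and Yannakakis \cite{PY91} as a model of navigation without a map. With arbitrary edge lengths, its competitive ratio on graphs of width $w$ is $\Theta(2^w)$ for deterministic algorithms \cite{FFK98,CT26} and $\Theta(w^2)$ for randomized ones \cite{BCR22,BCR23}. Bai, Coester and Cosson \cite{BCC25} discovered that unit edge lengths make the problem exponentially easier, but the exact order of the randomized ratio in that case was left open. This paper determines it.

\paragraph{Problem setting.} An agent is placed at the source of an unknown graph whose edges all have length one. Layer $i$ consists of the nodes at distance $i$ from the source, and the \emph{width} is the largest size of a layer. When the agent first arrives in layer $i$, it is shown layer $i+1$ and the edges between these two layers. It may walk along any edge that it has seen, in either direction, and it pays the length of its walk. Its task is to reach a target in the last layer. A randomized algorithm is $c$-competitive for width $w$ if it pays at most $cn$ in expectation on every graph of width at most $w$ whose target is in layer $n$. The graph is fixed before the algorithm makes its random choices.

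Deterministic algorithms achieve exactly $2w-1$ \cite{BCC25}. For randomized algorithms, Cosson and Massouli\'e \cite{CM24} obtained $\Ocal(\sqrt w)$. The best bounds known to us are those of \cite{BCC25}: an $\Ocal(\log^2w)$-competitive algorithm and a lower bound of $\Omega(\log w)$.

\paragraph{Our results.} We improve both bounds so that they meet.

\begin{theorem}\label{thm:main}
The randomized competitive ratio of unweighted layered graph traversal is
\[
\Theta(\log w\,\log\log w).
\]
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper}. It has no additive term, and Appendix~\ref{ap:width} shows that the algorithm need not know $w$. The lower bound is proved in Section~\ref{sec:lower}. It holds on trees, even if the algorithm knows the width and the depth and is allowed an additive constant. In the imagery of \cite{BCC25}, where the tree is a genealogy and the agent is a crown, the theorem gives the travel per generation under the best rule of succession.

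Each step of our algorithm solves a finite-dimensional convex--concave problem. Unlike the algorithm of \cite{BCC25}, it depends on its previous configuration and comes with no closed formula. We do not study its running time or optimize constants.

\subsection{Discussion of techniques}

\paragraph{Tracking a forecast.} The algorithm of \cite{BCC25} maximizes the sum, over all layers, of the entropy of the agent's ancestor in that layer. This sum grows by at most $\log w$ per round, and a second logarithm is lost in converting entropy into movement. We use the same entropy budget in a different way.

For motivation, suppose that the tree is drawn from a known distribution. Let $q_u$ be the posterior probability that the target lies below node $u$. This \emph{forecast} $\bq$ is a martingale, so a potential that is concave in $\bq$ cannot increase in expectation when dead ends are disclosed. We let the agent's distribution $\by$ follow $\bq$ lazily: mass is moved only if the potential drops by $\eps$ per unit of transport. The first term of the potential is the divergence $\sum_u y_u\log(y_u/q_u)$. This is convex in $\bq$, so we add an entropy term whose curvature outweighs it. If the potential grows by $\Ocal(\log w)$ per round, the competitive ratio is $\Ocal(\eps^{-1}\log w)$. In the actual proof there is no prior. We take a supremum over forecasts, and concavity enters through the minimax theorem.

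\paragraph{Achieving $\boldsymbol{\Ocal(\log w\log\log w)}$.} Laziness lets the ratio $y_u/q_u$ drift by a factor $e^{\Ocal(\eps)}$ each time the height of $u$ doubles. The curvature of the divergence is weighted by $\by$, whereas that of the ordinary entropy of $\bq$ is weighted by $\bq$. Comparing the two would require a bound on the drift over all scales at once.

To avoid this, we multiply the entropy of a branching at height $h$ by the ratio $y_a/q_a$ at ancestors $a$ of height about $\Lambda h$. For $\Lambda=\Theta(\log^2w)$, these ancestors are so far away that the extra factor has little effect on either the agent's moves or the curvature. The drift then has to be controlled over only $\Ocal(\log\Lambda)$ doublings, which allows $\eps^{-1}=\Ocal(\log\log w)$.

\paragraph{A matching lower bound.} We adapt a recursion of Bubeck, Coester and Rabani \cite{BCR23}: interleave two copies of a hard instance, discard the one that has advanced further, and finish the other. This gains a square-root term at each level. In their setting one branch can wait while the other grows, which unit edge lengths forbid. We therefore apply the recursion to a game in which points are only deleted, and we build the points long before they are needed. With $K$ levels, one game forces a cost of order $K^24^K$. If a new game is played in each unit of time, the points being prepared are described by $\Ocal(K4^K)$ bits. The ratio of these two quantities, $K=\Theta(\log\log w)$, is the extra factor.

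\subsection{Related work}
The weighted problem was studied in \cite{FFK98,Ram95,Bur96} before the tight bounds cited above were found. Entropic regularization on trees was developed for the $k$-server problem and metrical task systems \cite{BCLLM18,BCLL21,CL22}, and was brought to layered graphs in \cite{BCR22}. Cosson and Massouli\'e \cite{CM26} recently used a power regularizer for collective tree exploration, which also gives another $\Ocal(w^2)$-competitive algorithm for weighted layered graphs. From \cite{BCC25} we take the sum of layer entropies, which our term $S$ below generalizes, and the division of a round into deactivation and growth.

Deriving an algorithm from a potential by minimax duality is standard in online learning; see for example \cite{RSS12}. In competitive analysis, following the posterior of a hidden optimum is the subject of \cite{KMPS26}. Posteriors, concave potentials and minimax duality are also used in the $\Ocal(\log^2k)$ bound for the $k$-server problem in \cite{Ope26}. Our proofs do not rely on results from these papers.

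\subsection{Notations and preliminaries}\label{sec:notations}
Logarithms are natural, $0\log0=0$, and $w\ge2$. We write $H$ for entropy and $\KL$ for relative entropy.

\textit{Trees and heights.} For the upper bound we may assume that the graph is a tree rooted at the source, since the agent can keep one edge from each new node to the preceding layer. Let $\Lcal(i)$ be the $i$-th layer. At round $i$, the nodes of $\Lcal(i)$ are the \emph{leaves}, and a node is \emph{active} if it is a leaf or an ancestor of one. The set of active nodes is $V(i)$. We write $c(u)$ for the active children of $u$, and $u\preceq a$ if $u$ equals $a$ or descends from it. The \emph{height} $h_u$ is $i$ minus the depth of $u$.

It is convenient to attach an infinite path of virtual nodes above the root. Then each active node $u$ has an ancestor $u[m]$ at every height $m\ge h_u$. We let $V_m$ be the set of active or virtual nodes of height $m$, so that $|V_m|\le w$. Heights, and the notations that depend on them, refer to the current round.

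\textit{Fractional algorithms.} Let $\Pcal(i)$ be the set of probability distributions on $\Lcal(i)$, and $\Pcal^+(i)$ the subset of those with full support. For $\bx\in\Pcal(i)$, let $x_u$ be the mass in the subtree of $u$. It equals $1$ at the root and at virtual nodes. The optimal transport distance on the tree is
\[
\OT(\bx,\bx')=\sum_u|x_u-x'_u|.
\]
A fractional algorithm chooses $\bx(i)\in\Pcal(i)$ online and pays $\Cost(n)=\sum_{i<n}\OT(\bx(i),\bx(i+1))$. An agent that moves according to optimal couplings of these distributions has expected cost $\Cost(n)$. Walking from layer $n$ to a specified target in that layer adds at most $2n$.

\textit{Minimax theorem.} We use the following case of Sion's theorem \cite{Sio58}. Let $X$ and $Y$ be nonempty convex subsets of Euclidean spaces, with $X$ compact. Let $f\colon X\times Y\to\mathbb R$ be continuous and convex in its first argument, and continuous and concave in its second. Then $\min_X\sup_Yf=\sup_Y\min_Xf$.

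\section{Algorithm and analysis}\label{sec:upper}

In this section the algorithm is given an upper bound $w$ on the width. Set
\[
\lambda=1+\log w,\qquad \Lambda=\lceil10^4\lambda^2\rceil,\qquad \eps=\frac1{10\log\Lambda}.
\]
Since $\Lambda\ge10^4$ and $\log w\le\sqrt\Lambda/100$, these parameters satisfy
\begin{equation}\label{eq:param}
\frac{25\log w}{\Lambda}\le\eps,\qquad 3\eps\,(2+\log(2\Lambda))\le\log2.
\end{equation}

For $\by\in\Pcal(i)$ and a forecast $\bq\in\Pcal^+(i)$, write $z_u=y_u/q_u$. For an active node $v$ that is not a leaf, let $H_v(\bq)$ be the entropy of $(q_u/q_v)_{u\in c(v)}$. Define
\begin{align}
D_i(\by,\bq)&=\sum_{u\in V(i)}y_u\log z_u,\notag\\
S_i(\by,\bq)&=\frac1\Lambda\sum_{v\in V(i)\setminus\Lcal(i)}\ \sum_{m=\Lambda h_v}^{2\Lambda h_v-1}z_{v[m]}\,q_vH_v(\bq),\label{eq:S}\\
\Psi_i(\by,\bq)&=D_i(\by,\bq)+25\,S_i(\by,\bq).\notag
\end{align}
The term $D_i$ is a sum of relative entropies, one for each layer. When $\by=\bq$, the term $S_i$ is the sum of the entropies of the layers, which is the objective in \cite{BCC25}. Both terms are nonnegative. Next, for $\bx\in\Pcal(i)$, let
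\begin{equation}\label{eq:F}
F_i(\bx,\bq)=\min_{\by\in\Pcal(i)}\big\{\eps\,\OT(\bx,\by)+\Psi_i(\by,\bq)\big\},
\qquad
P_i(\bx)=\sup_{\bq\in\Pcal^+(i)}F_i(\bx,\bq).
\end{equation}
The function $F_i$ is continuous, because it is the minimum of a jointly continuous function over a compact set. It is $\eps$-Lipschitz in $\bx$ for $\OT$. It is also convex in $\bx$, because $D_i$ is convex and $S_i$ is affine in $\by$. The choice $\by=\bq$ gives $0\le P_i\le i\,(2\eps+25\log w)$, so $P_i$ is finite and Lipschitz.

The algorithm starts at the root and, when $\Lcal(i+1)$ is disclosed, moves to
\begin{equation}\label{eq:alg}
\bx(i+1)\in\argmin_{\bx\in\Pcal(i+1)}\big\{\eps\,\OT(\bx(i),\bx)+P_{i+1}(\bx)\big\}.
\end{equation}

\begin{theorem}\label{thm:upper}
On every unweighted layered graph of width at most $w$, algorithm \eqref{eq:alg} satisfies
\[
\Cost(n)\le n+2020\log\Lambda\sum_{i=1}^n\log|\Lcal(i)|
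\]
for all $n$. In particular, it is $\Ocal(\log w\log\log w)$-competitive.
\end{theorem}

\begin{proof}
We show that every round satisfies
\begin{equation}\label{eq:step}
\eps\,\OT(\bx(i),\bx(i+1))+P_{i+1}(\bx(i+1))\le P_i(\bx(i))+\eps+202\log|\Lcal(i+1)|.
\end{equation}
Since $P_0=0$ and $P_n\ge0$, summing and dividing by $\eps$ then gives the theorem.

In Section~\ref{sec:concave} we prove that $F_{i+1}$ is concave in the forecast. By \eqref{eq:alg} and the minimax theorem, the left-hand side of \eqref{eq:step} therefore equals
\begin{equation}\label{eq:minimax}
\sup_{\bq\in\Pcal^+(i+1)}\ \min_{\bx\in\Pcal(i+1)}\big\{\eps\,\OT(\bx(i),\bx)+F_{i+1}(\bx,\bq)\big\}.
\end{equation}
So we may fix a forecast $\bq\in\Pcal^+(i+1)$ and choose our move afterwards. Let $\bar\bq\in\Pcal(i)$ be the distribution that $\bq$ induces on $\Lcal(i)$. It vanishes exactly at the dead ends. For pairs with a common support, we extend the definition of $\Psi_i$ by omitting the nodes of mass zero. The move has two phases.
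\begin{enumerate}
\item The \emph{deactivation phase} (Section~\ref{sec:deact}) finds $\bar\by\in\Pcal(i)$, with the same support as $\bar\bq$, such that
\begin{equation}\label{eq:deact}
\eps\,\OT(\bx(i),\bar\by)+\Psi_i(\bar\by,\bar\bq)\le P_i(\bx(i)).
\end{equation}
\item The \emph{growth phase} (Section~\ref{sec:growth}) pushes $\bar\by$ down to some $\by\in\Pcal(i+1)$ with $\OT(\bar\by,\by)=1$ and
\begin{equation}\label{eq:growth}
\Psi_{i+1}(\by,\bq)\le\Psi_i(\bar\by,\bar\bq)+202\log|\Lcal(i+1)|.
\end{equation}
\end{enumerate}
Take $\bx=\by$ in \eqref{eq:minimax} and use $F_{i+1}(\by,\bq)\le\Psi_{i+1}(\by,\bq)$. The triangle inequality, \eqref{eq:deact} and \eqref{eq:growth} give \eqref{eq:step}.
\end{proof}

\subsection{Basic lemmas}\label{sec:basic}

The first two lemmas are elementary, and are proved in Appendix~\ref{ap:basic}. One of them groups the terms of $S_i$ by the ancestor $v[m]$. The other compares distributions that agree up to a factor of two.

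\begin{lemma}[Second expression for $S$]\label{lem:S}
For $a\in V_m$, put $j=\lfloor m/\Lambda\rfloor$ and $k=\lfloor j/2\rfloor$, and define
\[
E_a(\bq)=\sum_{u\in V_k,\ u\preceq a}\frac{q_u}{q_a}\log\frac{q_{u[j]}}{q_u}.
\]
Then $0\le E_a(\bq)\le\log w$, only finitely many $E_a$ are nonzero, and
\[
S_i(\by,\bq)=\frac1\Lambda\sum_{m\ge0}\sum_{a\in V_m}y_aE_a(\bq).
\]
\end{lemma}

\begin{lemma}[Close distributions]\label{lem:close}
Let $\alpha,\beta$ be positive probability vectors with $\frac12\le\alpha_u/\beta_u\le2$ for all $u$. Then $H(\beta)\le2H(\alpha)$ and $\KL(\alpha\|\beta)\le2H(\alpha)$.
\end{lemma}

Call a pair $(\by,\bq)$ of distributions on $\Lcal(i)$ \emph{balanced} if they have the same support and
\begin{equation}\label{eq:balanced}
\frac12\le\frac{z_a}{z_u}\le2\qquad\text{whenever } q_u>0,\quad u\preceq a\quad\text{and}\quad h_a<2\Lambda(h_u+1).
\end{equation}
This applies in particular when $a$ is the parent of $u$.

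\begin{lemma}[Minimizers are balanced]\label{lem:balance}
Let $\bx\in\Pcal(i)$ and $\bq\in\Pcal^+(i)$. If $\by$ attains the minimum that defines $F_i(\bx,\bq)$, then $(\by,\bq)$ is balanced.
\end{lemma}

\begin{proof}
Consider moving mass $s$ from a leaf $\ell$ to a leaf $\ell'$ with $\ell[h]=\ell'[h]$. Only masses at heights below $h$ change. Thus $\OT(\bx,\by)$ changes by at most $2hs$, and by Lemma~\ref{lem:S}, $S_i$ changes by at most $hs\log w/\Lambda$. By \eqref{eq:param}, the sum $\eps\,\OT+25S_i$ changes by at most $3\eps hs$.

If $y_{\ell'}=0<y_\ell$, the change in $D_i$ is at most $s\log s+\Ocal(s)$ as $s\to0$, which contradicts minimality. So $\by$ has full support, and mass can be moved in both directions. Differentiating $D_i$ at $s=0$ gives
\begin{equation}\label{eq:twoleaves}
\Big|\sum_{k<h}\big(\log z_{\ell'[k]}-\log z_{\ell[k]}\big)\Big|\le3\eps h.
\end{equation}

Fix $\ell$ and write $\rho_k=\log z_{\ell[k]}$. The value of $z$ at a node is a convex combination of its values at the children. Hence we can descend from $\ell[h]$ to a leaf along a path on which $z$ never decreases, and also along one on which it never increases. Using these two leaves as $\ell'$ in \eqref{eq:twoleaves} yields
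\[
\Big|h\rho_h-\sum_{k<h}\rho_k\Big|\le3\eps h.
\]
Let $\sigma_h=\frac1{h+1}\sum_{k\le h}\rho_k$. The last inequality gives $|\sigma_h-\rho_h|\le3\eps$ and, for $h\ge1$,
\[
|\sigma_h-\sigma_{h-1}|=\frac{|\rho_h-\sigma_{h-1}|}{h+1}\le\frac{3\eps}{h+1}.
\]
Therefore, for all $m\ge h$,
\[
|\rho_m-\rho_h|\le3\eps\Big(2+\log\frac{m+1}{h+1}\Big).
\]
If $m<2\Lambda(h+1)$, this is at most $\log2$ by \eqref{eq:param}.
\end{proof}

\subsection{Concavity in the forecast}\label{sec:concave}

We only need $\Psi_i$ to have negative curvature in $\bq$ at balanced pairs.

\begin{lemma}[Curvature]\label{lem:curv}
Let $\by,\bq\in\Pcal^+(i)$ form a balanced pair, and let $\dot\bq\in\mathbb R^{\Lcal(i)}$ be nonzero with coordinate sum zero. Then $t\mapsto\Psi_i(\by,\bq+t\dot\bq)$ has a strictly negative second derivative at $t=0$.
\end{lemma}

\begin{proof}
Primes denote derivatives in $t$ at $0$. Extend $\dot\bq$ to all nodes by summing over subtrees, and let $\xi_u=\dot q_u/q_u$. This vanishes at the root and at virtual nodes. We have
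\[
D_i''=Q,\qquad\text{where}\quad Q=\sum_uy_u\xi_u^2>0.
\]
We will show that $S_i''\le-Q/24$, which gives $\Psi_i''\le Q-25Q/24<0$.

\textit{One ancestor.} Fix $a\in V_m$, with $j$ and $k$ as in Lemma~\ref{lem:S}. In this paragraph, $u$ and $b$ range over the nodes below $a$ in $V_k$ and $V_j$ respectively. Put $\pi_u=q_u/q_a$ and $\gamma_u=\log(q_{u[j]}/q_u)$. Then $E_a=G/q_a$, where
\[
G=\sum_uq_u\gamma_u=\sum_bq_b\log q_b-\sum_uq_u\log q_u.
\]
Since $q_b\xi_b=\sum_{u\preceq b}q_u\xi_u$, we obtain
\[
G'=\sum_uq_u\xi_u\gamma_u,\qquad
G''=\sum_bq_b\xi_b^2-\sum_uq_u\xi_u^2=-\sum_uq_u(\xi_u-\xi_{u[j]})^2.
\]
Also $(1/q_a)'=-\xi_a/q_a$ and $(1/q_a)''=2\xi_a^2/q_a$. The product rule gives
\[
E_a''=\sum_u\pi_u\Big(-(\xi_u-\xi_{u[j]})^2-2\xi_a\xi_u\gamma_u+2\xi_a^2\gamma_u\Big).
\]
Now $0\le\gamma_u\le\log(1/\pi_u)$, and the sum has at most $w$ terms. The function $(1+\log t)^2$ is concave and increasing for $t\ge1$, so Jensen's inequality gives $\sum_u\pi_u\gamma_u^2\le\lambda^2$. Moreover $\sum_u\pi_u\gamma_u=E_a\le\lambda^2$. Using $-2\xi_a\xi_u\gamma_u\le\xi_u^2/200+200\,\xi_a^2\gamma_u^2$, we conclude that
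\begin{equation}\label{eq:Ea}
E_a''\le-\sum_u\pi_u(\xi_u-\xi_{u[j]})^2+\frac1{200}\sum_u\pi_u\xi_u^2+202\lambda^2\xi_a^2.
\end{equation}

\textit{Summing over ancestors.} We have $m<\Lambda(j+1)\le2\Lambda(k+1)$. So \eqref{eq:balanced} shows that the weight $y_a\pi_u=y_uz_a/z_u$ lies between $y_u/2$ and $2y_u$. Multiply \eqref{eq:Ea} by $y_a/\Lambda$ and sum over $a$ and $m$. Each $j\ge0$ arises from exactly $\Lambda$ values of $m$, and each $k\ge0$ from exactly two values of $j$. Hence
\begin{equation}\label{eq:Ssum}
S_i''\le-\frac R2+\frac{4Q}{200}+\frac{202\lambda^2}{\Lambda}Q,
\qquad\text{where}\quad
R=\sum_{\ell\in\Lcal(i)}y_\ell\sum_{j\ge0}\big(\xi_{\ell[\lfloor j/2\rfloor]}-\xi_{\ell[j]}\big)^2.
\end{equation}

\textit{A Hardy-type inequality.} Give each pair $(\ell,j)$ the weight $y_\ell$. In the resulting $L^2$ space, the function $\xi_{\ell[\lfloor j/2\rfloor]}$ has squared norm $2Q$ and the function $\xi_{\ell[j]}$ has squared norm $Q$. By the triangle inequality, $R\ge(\sqrt2-1)^2Q\ge Q/6$. Substituting into \eqref{eq:Ssum},
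\[
S_i''\le\Big(-\frac1{12}+\frac1{50}+\frac{202}{10^4}\Big)Q\le-\frac Q{24}.\qedhere
\]
\end{proof}

\begin{lemma}[Concavity]\label{lem:concave}
For every $\bx\in\Pcal(i)$, the function $F_i(\bx,\cdot)$ is concave on $\Pcal^+(i)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a nonconstant segment $(\bq^t)_{t\in[0,1]}$ in $\Pcal^+(i)$ on which the continuous function $f(t)=F_i(\bx,\bq^t)$ falls below the affine function $l$ that agrees with it at $0$ and $1$. So $f-l$ attains its minimum at some $t_*\in(0,1)$. Let $\by$ be a minimizer in \eqref{eq:F} for $\bq^{t_*}$, and put
\[
g(t)=\eps\,\OT(\bx,\by)+\Psi_i(\by,\bq^t).
\]
Then $g\ge f$ with equality at $t_*$. Thus $g-l$ is also minimized at $t_*$, and $g''(t_*)\ge0$. But $(\by,\bq^{t_*})$ is balanced by Lemma~\ref{lem:balance}, so $g''(t_*)<0$ by Lemma~\ref{lem:curv}.
\end{proof}

\subsection{Deactivation phase}\label{sec:deact}

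The potential $P_i$ already covers forecasts that give the dead ends arbitrarily small mass, so this phase is a passage to the limit.

\begin{lemma}\label{lem:deact}
For every $\bar\bq\in\Pcal(i)$ there is a $\bar\by\in\Pcal(i)$ such that $(\bar\by,\bar\bq)$ is balanced and \eqref{eq:deact} holds.
\end{lemma}

\begin{proof}
Choose $\bq^n\in\Pcal^+(i)$ converging to $\bar\bq$, and let $\by^n$ attain $F_i(\bx(i),\bq^n)$. Then
\[
\eps\,\OT(\bx(i),\by^n)+\Psi_i(\by^n,\bq^n)\le P_i(\bx(i)).
\]
After passing to a subsequence, $\by^n$ converges to some $\bar\by$. Each pair $(\by^n,\bq^n)$ is balanced. Applying \eqref{eq:balanced} edge by edge from the root gives $2^{-i}\le z^n_u\le2^i$ at every active node. So $\bar\by$ and $\bar\bq$ have the same support, and \eqref{eq:balanced} passes to the limit on that support.

At a node of positive $\bar\bq$-mass, the terms of $D_i$ and of \eqref{eq:S} converge by continuity. At any other node they tend to zero, because the masses tend to zero while $\log z^n$ and $H_v$ stay bounded. Hence $\Psi_i(\by^n,\bq^n)\to\Psi_i(\bar\by,\bar\bq)$.
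\end{proof}

\subsection{Growth phase}\label{sec:growth}

Let $\bar\by$ be given by Lemma~\ref{lem:deact}. Define $\by\in\Pcal(i+1)$ by splitting the mass of each surviving node $v\in\Lcal(i)$ in proportion to the forecast: $y_\ell=\bar y_vq_\ell/q_v$ for each child $\ell$ of $v$. Clearly $\OT(\bar\by,\by)=1$. The pairs $(\by,\bq)$ and $(\bar\by,\bar\bq)$ have the same masses on the first $i$ layers, so we use $z$ for both. It remains to prove \eqref{eq:growth}.

Below, $v$ ranges over $V(i+1)\setminus\Lcal(i+1)$. Let $\alpha^v=(y_u/y_v)_{u\in c(v)}$ and $\beta^v=(q_u/q_v)_{u\in c(v)}$. The ratio $\alpha^v_u/\beta^v_u=z_u/z_v$ equals $1$ if $v\in\Lcal(i)$, and lies in $[\frac12,2]$ otherwise, by balance. So Lemma~\ref{lem:close} applies at every $v$. By the chain rule for entropy,
\begin{equation}\label{eq:chain}
\sum_vy_vH(\alpha^v)=H(\by)\le\log|\Lcal(i+1)|.
\end{equation}

\textit{The divergence.} The only new terms of $D$ are those of the new layer. By the chain rule for relative entropy and Lemma~\ref{lem:close},
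\begin{equation}\label{eq:growD}
D_{i+1}(\by,\bq)-D_i(\bar\by,\bar\bq)=\KL(\by\|\bq)=\sum_vy_v\KL(\alpha^v\|\beta^v)\le2\sum_vy_vH(\alpha^v).
\end{equation}

\textit{The entropy.} Measure all heights at round $i$. In \eqref{eq:S}, a node $v$ of height $h$ contributes one term for each ancestor with height in
\[
[\Lambda h,\ 2\Lambda h-1]\quad\text{at round } i,\qquad\text{and in}\qquad[\Lambda(h+1)-1,\ 2\Lambda(h+1)-2]\quad\text{at round } i+1.
\]
The first range is empty when $h=0$. All terms are nonnegative, and a term present in both rounds keeps its value. The new terms have heights $m$ with $2\Lambda h\le m<2\Lambda(h+1)$. There are at most $2\Lambda$ of them, and each satisfies $z_{v[m]}q_v\le2z_vq_v=2y_v$ by \eqref{eq:balanced}. Therefore
\begin{equation}\label{eq:growS}
S_{i+1}(\by,\bq)-S_i(\bar\by,\bar\bq)\le4\sum_vy_vH(\beta^v)\le8\sum_vy_vH(\alpha^v).
\end{equation}
Adding \eqref{eq:growD} to $25$ times \eqref{eq:growS} and using \eqref{eq:chain} gives \eqref{eq:growth}. This completes the proof of Theorem~\ref{thm:upper}.

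\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every randomized algorithm for traversing unweighted layered trees of width at most $w$ has competitive ratio $\Omega(\log w\log\log w)$. This remains true if the algorithm knows $w$ and the depth, and is allowed an additive constant.
\end{theorem}

A \emph{weighted cube} is a set $M=\{0,1\}^J$, where $J$ is finite and each coordinate $j$ has a positive integer weight $\omega_j$. The distance between two distinct points is the largest weight of a coordinate on which they differ. Let $\omega(M)=\sum_j\omega_j$. Section~\ref{sec:game} defines a game with value $\val(M)$, and the theorem follows from two statements about it.

\begin{lemma}[Hard cubes]\label{lem:cubes}
For every integer $K\ge0$ there is a weighted cube $M_K$ with
\[
\omega(M_K)=(K+288)\,4^K\qquad\text{and}\qquad\val(M_K)\ge(12+K/33)^2\,4^K.
\]
\end{lemma}

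\begin{lemma}[From cubes to trees]\label{lem:embed}
Let $M$ be a weighted cube. For every randomized algorithm there are arbitrarily deep trees of width at most $4^{\omega(M)}$ on which its expected cost is at least $\val(M)$ times the depth.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $w$, take the largest $K$ with $4^{\omega(M_K)}\le w$. Since $\omega(M_{K+1})\le5\,\omega(M_K)$, we have $K4^K=\Theta(\log w)$, and so $K=\Theta(\log\log w)$. The competitive ratio is at least $\val(M_K)=\Omega(K\cdot K4^K)$.
\end{proof}

\subsection{The deletion game}\label{sec:game}

Let $M$ be a finite metric space, and let $\OT$ now denote optimal transport in $M$. A position is a nonempty set $A\subseteq M$ together with a probability distribution $\mu$ on $A$. The adversary chooses a nonempty proper subset $A'$ of $A$. The player then chooses a distribution $\mu'$ on $A'$ and pays $\OT(\mu,\mu')$. The game stops when one point is left. The largest total payment that the adversary can force is $W(A,\mu)=0$ if $|A|=1$, and otherwise
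\[
W(A,\mu)=\max_{A'}\ \min_{\mu'}\big\{\OT(\mu,\mu')+W(A',\mu')\big\}.
\]
This is $1$-Lipschitz in $\mu$. Define
\[
\val(A)=\min_\mu W(A,\mu),\qquad\phi(A,\mu)=W(A,\mu)-\val(A).
\]
If $M$ has diameter at most $d$, then $0\le\phi\le d$.

\begin{lemma}[One move]\label{lem:move}
Let $M$ have diameter at most $d$, and let $A'$ be an optimal move at $(A,\mu)$. Then $\delta=\val(A)-\val(A')$ lies in $[0,d]$, and every reply $\mu'$ satisfies
\[
\OT(\mu,\mu')+\phi(A',\mu')-\phi(A,\mu)\ge\delta.
\]
\end{lemma}

\begin{proof}
The adversary may move to $A'$ whatever the current distribution is, so $\val(A)\ge\val(A')$. Since $A'$ is optimal, $W(A,\mu)\le\OT(\mu,\mu')+W(A',\mu')$ for all $\mu'$, which is the displayed inequality. Choosing $\mu'$ to attain $\val(A')$ gives $\val(A)\le W(A,\mu)\le d+\val(A')$.
\end{proof}

\begin{lemma}[Products]\label{lem:product}
If $M\times M'$ carries the maximum of the two metrics, then $\val(M\times M')\ge\val(M)+\val(M')$.
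\end{lemma}

\begin{proof}
The adversary first plays optimally against the player's marginal on $M$, using sets $A\times M'$, until $A$ is a single point. It then plays optimally on the remaining copy of $M'$. Taking marginals does not increase transport cost.
\end{proof}

\subsection{Gluing two copies}

The next lemma is a version, for the deletion game, of the square-root gain of \cite{BCR23}. In place of their random interleaving, we use a deterministic rule against the player's distribution.

\begin{lemma}[Gluing]\label{lem:glue}
Let $M$ have diameter at most $d>0$ and value $v=\val(M)\ge576d$. Let $M^*$ consist of a left and a right copy of $M$, with distance $4d$ between points of different copies. Then
\[
\val(M^*)\ge v+\tfrac18\sqrt{vd}.
\]
\end{lemma}

\begin{proof}
Write the player's distribution as $\mu=s\mu_L+(1-s)\mu_R$, where $\mu_L$ and $\mu_R$ are probability distributions on the surviving points of the two copies. If a copy has mass zero, choose its distribution arbitrarily.

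\textit{Splitting the transport cost.} Any two such distributions satisfy
\begin{equation}\label{eq:split}
\OT(\mu,\mu')\ge s\,\OT(\mu_L,\mu_L')+(1-s)\,\OT(\mu_R,\mu_R')+2d\,|s-s'|.
\end{equation}
To see this, assume by symmetry that $s\ge s'$. By Kantorovich duality, there is a $1$-Lipschitz function $f_L$ with $\int f_L\,\mathrm d(\mu_L-\mu_L')=\OT(\mu_L,\mu_L')$, and we can shift it to take values in $[0,d]$. Choose $f_R$ likewise. The function equal to $f_L+3d$ on the left copy and to $f_R$ on the right copy is $1$-Lipschitz. Its integral against $\mu-\mu'$ is
\[
s\,\OT(\mu_L,\mu_L')+(1-s)\,\OT(\mu_R,\mu_R')+(s-s')\Big(3d+\int f_L\,\mathrm d\mu_L'-\int f_R\,\mathrm d\mu_R'\Big),
\]
which proves \eqref{eq:split}.

\textit{The strategy.} Put $T=\sqrt{vd}$, so that $24d\le T\le v$. Let $A$ and $B$ be the surviving subsets of the two copies, and write
\[
a=\val(A),\qquad b=\val(B),\qquad g=a-b,\qquad\theta=\frac12+\frac g{2T}.
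\]
As long as $|g|<T$ and $a,b>0$, the adversary makes an optimal move for $(A,\mu_L)$ if $s\ge\theta$, and an optimal move for $(B,\mu_R)$ otherwise. When this stage ends, it deletes a copy of smaller value and plays optimally in the other.

\textit{The first stage.} Consider the nonnegative potential
\[
\Pi=s\,\phi(A,\mu_L)+(1-s)\,\phi(B,\mu_R)+d\,|s-\theta|+\frac{g^2}{4T}.
\]
We claim that a move which lowers $a+b$ by $\delta$ satisfies
\begin{equation}\label{eq:gluestep}
\OT(\mu,\mu')+\Pi'-\Pi\ge\Big(\frac12+\frac d{2T}\Big)\delta,
\end{equation}
where primes mark values after the player's reply. By symmetry, suppose that the move is on the left. Then $s\ge\theta$, $g'=g-\delta$ and $\theta'=\theta-\delta/(2T)$. We bound three contributions.
\begin{itemize}
\item Apply \eqref{eq:split}, Lemma~\ref{lem:move} on the left, and the Lipschitz property of $\phi(B,\cdot)$ on the right. Since $0\le\phi\le d$, replacing the weight $s$ by $s'$ loses at most $d|s-s'|$. So $\OT(\mu,\mu')$ plus the change in the first two terms of $\Pi$ is at least $s\delta+d|s-s'|\ge\theta\delta+d|s-s'|$.
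\item Since $s\ge\theta\ge\theta'$, the third term changes by at least $d\delta/(2T)-d|s-s'|$.
\item The fourth term changes by at least $-g\delta/(2T)$.
\end{itemize}
These add up to \eqref{eq:gluestep}.

\textit{The total payment.} From now on, $a,b,g$ denote the values at the end of the first stage. Each move changes $g$ by at most $d$, so $|g|\le T+d$. Hence $|s-\theta|\le\frac32$ and $\Pi\le\frac52d+g^2/(4T)$. The second stage costs the player at least $\max\{a,b\}=(a+b+|g|)/2$. Adding this to the sum of \eqref{eq:gluestep} over the first stage, the total payment is at least
\[
v+\frac{d\,(2v-a-b)}{2T}+\frac{T^2-(T-|g|)^2}{4T}-\frac52d.
\]
The second and third terms are nonnegative. If $|g|\ge T$, the third is at least $T/4-d/4$. Otherwise $\min\{a,b\}=0$, so $a+b<T\le v$ and the second is at least $dv/(2T)=T/2$. In both cases the payment is at least $v+T/4-3d\ge v+T/8$, from any initial distribution.
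\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Let $M_0$ have $288$ coordinates of weight $1$. For $K\ge1$, let $M_K=\{0,1\}\times M_{K-1}^4$, where the new coordinate has weight $4^K$. Then $\omega(M_K)=4\,\omega(M_{K-1})+4^K$, which gives the stated total weight.

Put $u_K=\val(M_K)/4^K$. Two points at distance $1$ have value $1/2$, so $u_0\ge144$ by Lemma~\ref{lem:product}. Suppose that $u_{K-1}\ge144$. The space $M_{K-1}^4$ has diameter $d=4^{K-1}$, and its value is at least $4^Ku_{K-1}\ge576d$ by Lemma~\ref{lem:product}. The space $M_K$ consists of two copies of it at distance $4d$. By Lemma~\ref{lem:glue},
\[
u_K\ge u_{K-1}+\tfrac1{16}\sqrt{u_{K-1}}\ge\big(\sqrt{u_{K-1}}+\tfrac1{33}\big)^2.
\]
By induction, $\sqrt{u_K}\ge12+K/33$.
\end{proof}

\subsection{Playing the game in a layered tree}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $N=|M|$ and $h=\max_j\omega_j$, and take any $n\ge h$. Below the root, the tree has $h+n$ \emph{epochs} of $N$ layers each. In each epoch $t\in\{h+1,\dots,h+n\}$ we play one deletion game on $M$, called game $t$. For each coordinate $j$, this game has a binary variable $(t,j)$, which is \emph{created} in the first layer of epoch $t-\omega_j$.

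\textit{The tree.} Each node carries an assignment to all variables created so far, extending that of its parent. To form the first layer of an epoch, give every current leaf one child for each assignment to the newly created variables. In epochs $t\le h$, the other $N-1$ layers are formed by giving each leaf one child.

In an epoch $t>h$, each node projects to the point of $M$ given by its values of the variables $(t,j)$. These variables have all been created and have not yet been restricted, so the first layer of the epoch projects onto $M$. Let $X_i$ be the node at which the agent first enters layer $i$, and let $\mu_i$ be the law of its projection. The adversary treats the $\mu_i$ as the player's distributions and plays optimally, making one move per layer. A move to $A'$ is carried out by giving one child to each leaf whose projection lies in $A'$, and none to the others. The game ends within $N-1$ moves, after which each leaf gets one child per layer until the epoch is over.

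The law $\mu_i$ is determined by the algorithm and the first $i$ layers. So the tree does not depend on the outcome of the algorithm's random choices. Its depth $N(h+n)$ is fixed in advance, and its last layer is a single node, which is the target.

\textit{Width.} Once a game is over, all leaves agree on its variables. A node in a given layer of epoch $t$ is therefore determined by the variables $(t',j)$ with $t\le t'\le t+\omega_j$. There are at most $\sum_j(\omega_j+1)\le2\omega(M)$ of these, so the width is at most $4^{\omega(M)}$.

\textit{Cost.} If two nodes of epoch $t$ disagree on $(t,j)$, they have different ancestors in the first layer of epoch $t-\omega_j$. Their distance is then at least $2N\omega_j$. So distances within the epoch are at least $2N$ times the distances between the projections. The pair $(X_i,X_{i+1})$ gives a coupling of $\mu_i$ and $\mu_{i+1}$, and hence the agent pays at least $2N\,\OT(\mu_i,\mu_{i+1})$ in expectation for each move of the game. Each of the $n$ games thus costs at least $2N\val(M)$. The total is at least $2Nn\val(M)\ge N(h+n)\val(M)$.
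\end{proof}

\appendix

\section{Proof of the basic lemmas}\label{ap:basic}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
For an integer $h\ge1$, we have
\[
\Lambda h\le m<2\Lambda h\iff h\le j<2h\iff k<h\le j.
\]
Virtual nodes have a single child, so including them as nodes $v$ in \eqref{eq:S} adds only zero terms. Exchanging the order of summation, the coefficient of $y_a/\Lambda$ for $a\in V_m$ is
\[
\frac1{q_a}\sum_{v\preceq a,\ k<h_v\le j}q_vH_v(\bq)
=\frac1{q_a}\sum_{u\in V_k,\ u\preceq a}q_u\sum_{h=k+1}^j\log\frac{q_{u[h]}}{q_{u[h-1]}}
=E_a(\bq).
\]
Since $q_u\le q_{u[j]}\le q_a$, the quantity $E_a$ lies between $0$ and the entropy of $(q_u/q_a)_u$, which is at most $\log w$. It vanishes when $k\ge i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
By Gibbs' inequality, $H(\beta)\le\sum_u\beta_u\log(1/\alpha_u)\le2H(\alpha)$.

For the second bound it suffices to show $\beta_u\ge\alpha_u^3$, since then $\log(\alpha_u/\beta_u)\le2\log(1/\alpha_u)$. If $\alpha_u^2\le\frac12$, then $\beta_u\ge\alpha_u/2\ge\alpha_u^3$. Otherwise, summing $\beta\le2\alpha$ over the other coordinates gives $\beta_u\ge2\alpha_u-1$, and
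\[
2\alpha_u-1-\alpha_u^3=(1-\alpha_u)(\alpha_u^2+\alpha_u-1)\ge0.\qedhere
\]
\end{proof}

\section{Unknown width}\label{ap:width}

For $k\ge0$ let $w_k=2^{2^k}$, and let $\mathcal A_k$ be algorithm \eqref{eq:alg} with parameter $w_k$. At round $i$, let $k$ be the least index such that the first $i$ layers all have size at most $w_k$. Use the configuration that $\mathcal A_k$ reaches when it is simulated on those layers from the root.

Suppose that the graph has depth $n$ and width $w\ge2$. The index never decreases, and its final value $k_*$ satisfies $w_{k_*}\le w^2$. By Theorem~\ref{thm:upper}, the rounds in which we keep following $\mathcal A_k$ cost $\Ocal(2^k(k+1))\,n$ in total. A round in which the index changes costs at most $2n$. The overall cost is therefore
\[
\sum_{k\le k_*}\Ocal\big(2^k(k+1)\big)\,n=\Ocal\big(2^{k_*}(k_*+1)\big)\,n=\Ocal(\log w\log\log w)\,n.
\]

\end{document}
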